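\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Property}[Lemma]{Property}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\cm}{\mathfrak m}\newcommand{\cp}{\mathfrak p}\newcommand{\cq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\len}{length}\DeclareMathOperator{\id}{id}

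\title[Determinantal representations of small corank]{Determinantal representations of small corank and the Buchweitz--Greuel--Schreyer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ define a hypersurface singularity, and let $A$ be a square matrix with determinant $f^r$ and generic corank $r$ along the hypersurface. Its cokernel is a maximal Cohen--Macaulay module of rank $r$. Buchweitz, Greuel and Schreyer conjectured how large the codimension of the singular locus must be to force this module to be free, i.e.\ to force $A$ to be equivalent to a diagonal matrix.

By a theorem of Bruns, codimension $2r+2$ suffices. We prove that codimension $2r$ suffices when $r\ge3$ and $r!$ is invertible. This is sharp for $r=4$ and settles the conjecture for modules of rank at most four, with no grading assumed. In particular, arithmetically Cohen--Macaulay bundles of rank four on complex hypersurfaces of dimension at least seven split. The proof shows that a counterexample deforms without obstruction when $f$ is allowed to vary, and that the most generic counterexample lives on a double point.
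\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sec.Intro}
Let $(S,\cm,k)$ be a regular local ring of dimension $n$, for instance the ring of formal or of convergent power series in $n$ variables. It need not contain a field. Fix $0\ne f\in\cm$ and put
\[
R=S/(f),\qquad d=\dim R=n-1,\qquad U=\Spec R\setminus\{\cm\}.
\]
The hypersurface may be reducible or non-reduced. Modules are finitely generated, apart from local cohomology, and MCM stands for maximal Cohen--Macaulay. We write $\one$ for an identity matrix and $I_j(A)$ for the ideal of $j\times j$ minors of $A$. Two matrices are equivalent, $A\sim A'$, if they differ by invertible factors on the left and on the right.

\subsection{Setup}\label{Sec.Setup}
Kerner and Vinnikov \cite{KV} ask when a local determinantal representation of a hypersurface breaks into blocks. In higher dimensions their criteria separate coprime factors of the determinant. What is left after such a separation is a representation of a power of an irreducible element $f$.

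So let $A$ be an $s\times s$ matrix over $S$ with $\det A=f^r$, up to a unit. Suppose its corank at the generic point of $\{f=0\}$ is $r$, the largest possible value. In the language of \cite{KV}, the matrix is maximally generated at the smooth points of the reduced hypersurface. The Smith form over $S_{(f)}$ shows that $B=fA^{-1}$ has no poles, cf.\ \cite[\S3.1]{KV}. Thus $AB=BA=f\one$, and $M=\coker A$ is an MCM module of rank $r$ over $R$. The module is free exactly when $A\sim\one_{s-r}\oplus f\one_r$.

\medskip
{\bf Problem.} {\em How small must the singular locus of $\{f=0\}$ be, in terms of $r$, for every such matrix to be totally decomposable? Equivalently, when is every MCM module of rank $r$ free?}

\subsection{The non-free locus and the conjectural answer}
We say that $M$ has rank $r$ if $M_\cp\cong R_\cp^r$ for every minimal prime $\cp$ of $R$.
\begin{Definition}
For a non-free MCM module $M$, let $c(M)$ be the least height of a prime $\cp\subset R$ such that $M_\cp$ is not free. We call $M$ \underline{isolated} if it has a rank and $c(M)=d$.
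\end{Definition}
An MCM module is free at the regular points. Hence $c(M)\ge\sigma$, where $\sigma$ is the codimension of the singular locus in $\Spec R$. Buchweitz, Greuel and Schreyer \cite[Conjecture A]{BGS} predict that a non-free MCM module of rank $r$ satisfies
\begin{equation}\label{Eq.BGS}
r\ge 2^{e},\qquad e=\Big\lfloor\frac{\sigma-2}{2}\Big\rfloor .
\end{equation}
For $r=1,2,3,4$ this says $\sigma\le3,5,5,7$ respectively. The general estimate $c(M)\le2r+1$ of Bruns \cite{Bruns} gives $3,5,7,9$.

\subsection{Stably scalar modules}
Let $M$ be isolated and $d\ge2$. Then $M$ defines a vector bundle on $U$, so each $\phi\in\End_R(M)$ has a trace $\tr\phi\in\Gamma(U,\cO)=R$.
\begin{Definition}\label{Def.Scalar}
An isolated module whose rank is invertible in $R$ is called \underline{stably scalar} if each of its endomorphisms of trace zero factors through a free module.
\end{Definition}
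This class carries the proof. A module with $d=2r$ or $d=2r+1$ turns out to be stably scalar. The matrix factorization of a stably scalar module has many deformations, provided $f$ is deformed along with it.

\subsection{Contents of the paper}
In \S\ref{Sec.Prelim} we collect the facts we need on matrix factorizations, on cohomology over $U$ and on duality. Section \ref{Sec.Scalar} is devoted to stably scalar modules and their deformations.

\subsubsection{The bound on the non-free locus}
The main result is proved in \S\ref{Sec.Main}.

\smallskip
{\em Theorem \ref{Thm.Main}. Let $M$ be a non-free MCM module of rank $r\ge3$, and suppose $r!$ is invertible in $R$. Then $c(M)\le2r-1$.}
\smallskip

For $r=3$ the assumption on the characteristic is removed in \S\ref{Sec.Rank.Three}, by adapting an argument of Tripathi. Together these give:

\smallskip
{\em Corollary \ref{Cor.BGS}. The inequality \eqref{Eq.BGS} holds for all non-free MCM modules of rank at most three. If $6$ is invertible, it holds also for those of rank four.}

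\subsubsection{The idea of the proof}
Let $J\subset S$ be the annihilator of the stable endomorphism ring of $M$. Take a counterexample for which the colength of $J$ is as small as possible. Every element of $J$ is the first-order term of a deformation of $f$ along which $M$ deforms. By minimality, the non-free point cannot split in this deformation, so it can only move. There are just $n$ directions to move in, and we deduce that $J$ is generated by $n$ elements. A count of lengths then shows that $M$ needs at least $2^r$ generators. On the other hand $f$ is forced to have order two, so $2r$ generators suffice.

\subsubsection{Consequences and limits}
In \S\ref{Sec.Applications} we apply the theorem to determinantal representations, to ideals of height two and to vector bundles. For example:

\smallskip
{\em Corollary \ref{Cor.ACM}. In characteristic zero, an arithmetically Cohen--Macaulay bundle of rank $r\ge3$ on a projective hypersurface of dimension at least $2r-1$ is a sum of line bundles.}
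\smallskip

For $r=4$ the dimension bound is the conjectured one, and it is sharp. We do not prove the whole conjecture. Our bound is linear in $r$, whereas \eqref{Eq.BGS} asks for a logarithmic one. The first case not covered is rank five with $\sigma=8$ or $9$, cf.\ Remark \ref{Rem.Limits}.

\subsection{A brief overview of earlier work}
\subsubsection{Known cases of the conjecture}
Recent accounts are \cite{Erman} and \cite{BW}.
\begin{itemize}
\item Quadrics and simple singularities are covered by Kn\"orrer periodicity \cite{Knorrer}. Quadrics also show that \eqref{Eq.BGS} cannot be improved.
\item Ranks one and two follow from \cite{Bruns}. For rank two bundles see also Kleppe \cite{Kleppe}.
\item The results closest to ours are due to Tripathi, and concern bundles on smooth projective hypersurfaces, i.e.\ graded modules. He proved splitting in rank three from dimension five on \cite{Tri2}, as conjectured. In rank four he proved it from dimension nine on \cite{Tri1}, while the conjecture asks for seven.
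\item Erman \cite{Erman} proved the conjecture for forms that are generic among those of given degree and strength.
\item For Ulrich bundles on smooth complex hypersurfaces, Lopez, Raychaudhury and Takahashi \cite{LRT} obtained a lower bound on the rank that is close to the dimension. For that special class it is stronger than ours in large dimension. It uses the fact that the Chern character of an Ulrich bundle is known.
\end{itemize}

\subsubsection{Sources of the methods}
Mohan Kumar, Rao and Ravindra \cite{MRR} observed that for a bundle $E$ of rank two the graded module $H^2_*(E^\vee\otimes E)$ is cyclic, and related it to deformations of the hypersurface. Section \ref{Sec.Scalar} can be read as a version of this in higher rank. We use the polarized Cayley--Hamilton identity as in \cite{Procesi}. Applying it to elements of even degree is in the spirit of Rosset's proof of the Amitsur--Levitzki theorem \cite{Rosset}. Lemma \ref{Lem.Duality} is a form of Auslander's duality \cite{Auslander}, and the length count in part 1 of Lemma \ref{Lem.CI} is a standard device for bounding Betti numbers.

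\section{Preliminaries and background}\label{Sec.Prelim}
\subsection{The endomorphism complex of a matrix factorization}\label{Sec.MF}
Every MCM module is of the form $M=\coker A$ for a pair of $s\times s$ matrices over $S$ with $AB=BA=f\one$, and each such cokernel is MCM \cite{Eisenbud}. One can take $s$ equal to the minimal number of generators $\mu(M)$. This is the case exactly when $I_1(A)\subset\cm$.

Put $W=S^s\oplus S^s$, graded modulo two, and
\[
D=\begin{pmatrix}0&A\\B&0\end{pmatrix},\qquad D^2=f\one .
\]
Then $\cE=\End_S(W)$ is a differential $\mathbb Z/2$-graded algebra, free of rank $4s^2$ over $S$, with differential $\partial u=Du-(-1)^{|u|}uD$. For a second factorization $(W',D')$ of $f$, with cokernel $M'$, the complex $\Hom_S(W,W')$ is defined in the same way. The following facts are in \cite{Eisenbud} and \cite{Buchweitz}.

\begin{Property}\label{Prop.Standard}
1. Every factorization is the direct sum of one with entries in $\cm$ and of copies of $(1,f)$ and $(f,1)$. The module is free iff the first summand is zero.
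\\2. $H^0\Hom_S(W,W')$ is the quotient of $\Hom_R(M,M')$ by the maps that factor through free modules. For $i\ge1$ one has $\Ext^i_R(M,M')\cong H^{i\bmod2}\Hom_S(W,W')$.
\\3. Let $\delta\in\Ext^2_R(M,M)$ correspond to $\one\in H^0(\cE)$. Then $\delta$ is central for the Yoneda product, and $\delta\colon\Ext^i_R(M,M)\to\Ext^{i+2}_R(M,M)$ is bijective for $i\ge1$.
\end{Property}

Define the ideal
\[
J=J(M)=\{g\in S:\ g\one=Dh+hD\ \text{ for some odd }h\in\cE\}.
\]
We call such an $h$ a \emph{homotopy for $g$}. By part 2, $g\in J$ iff $g\cdot\id_M$ factors through a free module. The formation of $J$ commutes with localization and completion, and $V(J)$ is the non-free locus of $M$. For $u\in\cE$ one has $\partial(hu)+h\,\partial u=gu$. Therefore $J$ annihilates the cohomology of $\cE/I\cE$ for every ideal $I\subset S$.

\subsection{Isolated modules and the bound of Bruns}\label{Sec.Reduction}
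Let $M$ be non-free of rank $r$. Localize at a non-free prime of height $c(M)$ and complete. The result is an isolated module of rank $r$ over a complete hypersurface of dimension $c(M)$. So upper bounds for $c(M)$ are the same thing as upper bounds for $d$ in the complete isolated case.

Bruns \cite{Bruns} proved the following for an $a\times b$ matrix over a Noetherian ring: if $I_j$ is a proper ideal and $I_{j+1}=0$, then the height of $I_j$ is at most $a+b-2j+1$. Apply this to $A$ over $R$, with $j=s-r$. The ideal $I_{s-r+1}(A)R$ is zero, since it vanishes at the minimal primes and $R$ has no embedded primes. Hence $I_{s-r}(A)R$ defines the non-free locus, and
\begin{equation}\label{Eq.Bruns}
c(M)\le2r+1 .
\end{equation}

We also note that $\det A$ is a unit times $f^r$. Indeed, $\det A$ divides $f^s$, and its valuation at a prime factor of $f$ is the length of $M$ localized there. Taking $s=\mu(M)$ and comparing orders gives
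\begin{equation}\label{Eq.Generators}
\mu(M)\le r\cdot\operatorname{ord}(f).
\end{equation}

\subsection{Cohomology on the punctured spectrum}
In the rest of this section $S$ is complete, $d\ge2$ and $M$ is isolated. Denote by $E$ the corresponding vector bundle on $U$. For any $R$-module $L$ and $i\ge1$ one has $H^i(U,\widetilde L)=H^{i+1}_\cm(L)$. In particular
\begin{equation}\label{Eq.Vanishing}
H^i(U,\cO)=0\quad\text{for }1\le i\le d-2,
\end{equation}
and $H^{d-1}(U,\cO)=H^d_\cm(R)$ is the injective hull of $k$ over $R$.

\begin{Lemma}\label{Lem.Restriction}
1. Let $N$ be locally free on $U$. The restriction map $\Ext^i_R(N,M)\to H^i(U,\sHom(\widetilde N,E))$ is bijective for $i\le d-2$ and injective for $i=d-1$. For $N=M$ it takes Yoneda products to cup products.
\\2. Let $\pi\colon F\to M$ be a surjection from a free module. The image of $\Ext^{d-1}_R(M,M)$ is the kernel of
\[
\pi^*\colon H^{d-1}(U,\sEnd E)\to H^{d-1}(U,\sHom(\widetilde F,E)).
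\]
\end{Lemma}
\begin{proof}
As $M$ is MCM, there is an exact triangle $H^d_\cm(M)[-d]\to M\to R\Gamma(U,E)$. Apply $R\Hom_R(N,-)$. The third term becomes $R\Gamma(U,\sHom(\widetilde N,E))$. This gives the bijections and an exact sequence, natural in $N$,
\[
0\to\Ext^{d-1}_R(N,M)\to H^{d-1}(U,\sHom(\widetilde N,E))\to\Hom_R(N,H^d_\cm(M)).
\]
Restriction to $U$ is an exact functor, so it respects products. For $N=F$ the last arrow is bijective, and $\Hom_R(M,H^d_\cm(M))$ embeds in $\Hom_R(F,H^d_\cm(M))$. Part 2 follows.
\end{proof}
From now on we regard $\Ext^i_R(M,M)$, for $i\le d-1$, as a submodule of $H^i(U,\sEnd E)$.

\subsection{The trace pairing}
\begin{Lemma}\label{Lem.Duality}
Let $\phi\in\End_R(M)$. If $\tr(\phi z)=0$ in $H^{d-1}(U,\cO)$ for all $z\in\Ext^{d-1}_R(M,M)$, then $\phi$ factors through a free module.
\end{Lemma}
\begin{proof}
The ring $R$ is complete and Gorenstein. So local duality says that $\lambda\mapsto H^d_\cm(\lambda)$ is a bijection
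\[
\Hom_R(L,R)\to\Hom_R(H^d_\cm(L),H^d_\cm(R))
\]
for every $L$. Take $\pi\colon F\to M$ as above, and consider
\begin{gather*}
\iota\colon\End_R(M)\to\Hom_R(F,M),\quad\psi\mapsto\psi\pi,\\
\lambda_\phi\colon\End_R(M)\to R,\quad\psi\mapsto\tr(\phi\psi).
\end{gather*}
By the assumption and Lemma \ref{Lem.Restriction}, the map $H^d_\cm(\lambda_\phi)$ vanishes on the kernel of $H^d_\cm(\iota)$. Its target is injective, so it factors through $H^d_\cm(\iota)$. By duality $\lambda_\phi=\lambda\circ\iota$ for some linear form $\lambda$ on $\Hom_R(F,M)$.

Every such form is $\theta\mapsto\tr(\chi\theta)$ for some $\chi\colon M\to F$. Thus $\tr(\phi\psi)=\tr(\pi\chi\psi)$ for all $\psi$. The trace form on $\sEnd E$ is non-degenerate, so $\phi=\pi\chi$ on $U$. Since $M$ has positive depth, $\phi=\pi\chi$.
\end{proof}

\section{Stably scalar modules}\label{Sec.Scalar}
In this section $S$ is complete, $d\ge2$, and $M=\coker A$ is isolated of rank $r$.

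\subsection{The Cayley--Hamilton identity in cohomology}
For $r\times r$ matrices $X_1,\dots,X_r$ over any commutative ring there is a universal identity
\begin{equation}\label{Eq.CH}
\sum_{\tau\in\mathfrak S_r}X_{\tau(1)}\cdots X_{\tau(r)}=\sum\pm\tr(w_1)\cdots\tr(w_j)\,w_0 .
\end{equation}
In each term on the right $j\ge1$, the words $w_1,\dots,w_j$ are non-empty, and $w_0,\dots,w_j$ together contain each letter $X_i$ exactly once. This is the full polarization of the Cayley--Hamilton theorem \cite[\S4]{Procesi}. Its coefficients are integers, so it holds in every characteristic.

\begin{Proposition}\label{Prop.Borderline}
Suppose $r!$ is invertible and $d\in\{2r,2r+1\}$. Then $M$ is stably scalar.
\end{Proposition}
\begin{proof}
Put $i=d+1-2r\in\{1,2\}$. By Property \ref{Prop.Standard}, every $z\in\Ext^{d-1}_R(M,M)$ can be written as $z=\delta^{r-1}x$ with $x\in\Ext^i_R(M,M)$.

The two sides of \eqref{Eq.CH} define the same morphism of sheaves $(\sEnd E)^{\otimes r}\to\sEnd E$. Apply it to the cup product
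\[
\delta\cup\cdots\cup\delta\cup x\in H^{d-1}\big(U,(\sEnd E)^{\otimes r}\big).
\]
At most one factor has odd degree, so permuting the factors produces no signs. Hence \eqref{Eq.CH} holds in the algebra $H^*(U,\sEnd E)$ with $X_1=\dots=X_{r-1}=\delta$ and $X_r=x$. As $\delta$ is central, the left side is $r!\,z$.

If a non-empty word omits a letter, then its degree lies between $1$ and $d-2$, and its trace vanishes by \eqref{Eq.Vanishing}. So on the right only the terms $\tr(w_1)\cdot\id$ survive, with $w_1$ containing all the letters. Therefore
\[
z=c_z\cdot\id\qquad\text{for some }c_z\in H^{d-1}(U,\cO).
\]
If $\tr\phi=0$, then $\tr(\phi z)=c_z\tr\phi=0$ for all $z$. Now apply Lemma \ref{Lem.Duality}.
\end{proof}

\subsection{The annihilator of a stably scalar module}
\begin{Proposition}\label{Prop.Scalar}
Let $M$ be stably scalar.
\\1. $H^0(\cE)$ is generated by the identity, so $H^0(\cE)=S/J$.
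\\2. If $h=\left(\begin{smallmatrix}0&A_1\\B_1&0\end{smallmatrix}\right)$ is a homotopy for $g$, then $rg\equiv\tr(BA_1)\pmod f$.
\\3. $J=I_1(B)$.
\\4. If $d$ is even, then $\len H^1(\cE)\ge\len(S/J)$.
\end{Proposition}
\begin{proof}
{\bf 1.} For any $\phi\in\End_R(M)$ the difference $\phi-\frac{\tr\phi}{r}\id$ factors through a free module.

{\bf 2.} Let $\pi\colon R^s\to M$ be the projection, and let $\beta\colon M\to R^s$ be the map with $\beta\pi=B$. For any $s\times s$ matrix $C$ the endomorphism $\phi_C=\pi C\beta$ factors through a free module. Computing on $U$ gives $\tr\phi_C=\tr(BC)$ in $R$. The relation $AB_1+A_1B=g\one$ says that $g\cdot\id_M=\phi_{A_1}$. Take traces.

{\bf 3.} We have $f\in I_1(B)$, so part 2 gives $J\subset I_1(B)$. Conversely, both $\phi_C$ and $\phi_C-\frac{\tr(BC)}{r}\id$ factor through free modules. Hence $\tr(BC)\in J$ for all $C$. Taking matrix units for $C$ gives all the entries of $B$.

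{\bf 4.} Here $H^1(\cE)\cong\Ext^{d-1}_R(M,M)$. Send $g\in S$ to the functional $z\mapsto\tr(gz)$. By Lemma \ref{Lem.Duality} this embeds $S/J$ in the Matlis dual of $H^1(\cE)$.
\end{proof}

\subsection{Deforming the matrix together with the hypersurface}
\begin{Proposition}\label{Prop.Deform}
Suppose $H^0(\cE)=S/J$, and let $h$ be a homotopy for $g\in J$. Over $S'=S[[t]]$ there is a matrix factorization
\[
D_t=D+th+t^2h_2+\cdots\qquad\text{of}\qquad f_t=f+tg+t^2g_2+\cdots .
\]
Its cokernel $M'$ is an MCM module of rank $r$ over $R'=S'/(f_t)$. The ideal $J'=J(M')$ satisfies $S'/(J',t)\cong S/J$.
\end{Proposition}
\begin{proof}
We have $(D+th)^2\equiv(f+tg)\one$ modulo $t^2$. Suppose that, for some $j\ge2$, we have found an odd matrix $\tilde D$ and an element $\tilde f$ with these initial terms and with
\[
\tilde D^2\equiv\tilde f\one+t^jo\pmod{t^{j+1}},\qquad o\in\cE\ \text{even}.
\]
The matrix $\tilde D$ commutes with $\tilde D^2-\tilde f\one$. Hence $Do=oD$, i.e.\ $o$ is a cocycle. By assumption $o=g_j\one-(Dh_j+h_jD)$ for some $g_j\in S$ and some odd $h_j$. Then
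\[
(\tilde D+t^jh_j)^2\equiv(\tilde f+t^jg_j)\one\pmod{t^{j+1}}.
\]
Induction on $j$ gives $D_t$ and $f_t$.

Let $\cE'$ be the endomorphism complex of $D_t$. The sequence $0\to\cE'\xrightarrow{t}\cE'\to\cE\to0$ gives an injection
\[
H^0(\cE')/tH^0(\cE')\to H^0(\cE)=S/J .
\]
The identity is in its image, so it is bijective. By Nakayama's lemma the identity generates $H^0(\cE')$. Thus $H^0(\cE')=S'/J'$ and $S'/(J',t)\cong S/J$.

It remains to compute the rank. Let $\cq$ be a minimal prime of $R'$, and let $\cp$ be minimal over $(\cq,t)$. Then $\dim R'/\cp\ge d>0$, so $\cp$ is a point of $U\subset\Spec R'/(t)$. As $(J',t)$ has finite colength, $M'_\cp$ is free. Its reduction modulo $t$ is $M_\cp$, so its rank is $r$. Hence $M'_\cq$ is free of rank $r$.
\end{proof}

\subsection{When the annihilator is a complete intersection}
\begin{Lemma}\label{Lem.CI}
Suppose $J$ is generated by a regular sequence $y_1,\dots,y_n$. Let $\eta_i$ be a homotopy for $y_i$.
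\\1. $2^n\len H^*(\cE)\le4s^2\len(S/J)$, where $H^*=H^0\oplus H^1$.
\\2. The product $\eta_1\eta_2$ is not zero modulo $\cm$.
\end{Lemma}
\begin{proof}
Let $\cG$ be the quotient of $\cE$ by some of the $y_i$, and let $y$ be one of the remaining ones. Then $y$ is a non-zero-divisor on $\cG$ and annihilates $H^*(\cG)$. So there is an exact sequence
\begin{equation}\label{Eq.Doubling}
0\to H^*(\cG)\to H^*(\cG/y\cG)\to H^{*+1}(\cG)\to0 .
\end{equation}

{\bf 1.} Using \eqref{Eq.Doubling} $n$ times we get
\[
2^n\len H^*(\cE)=\len H^*(\cE/J\cE)\le\len(\cE/J\cE)=4s^2\len(S/J).
\]

{\bf 2.} Choose $a\in S\setminus J$ with $a\cm\subset J$, and put $\cG=\cE/(y_3,\dots,y_n)\cE$. Suppose $\eta_1\eta_2\in\cm\cE$. Then $a\eta_1\eta_2=y_1u_1+y_2u_2$ in $\cG$, for some even $u_1,u_2$. Apply $\partial$ and use $\partial(\eta_1\eta_2)=y_1\eta_2-y_2\eta_1$:
\[
y_1(a\eta_2-\partial u_1)=y_2(a\eta_1+\partial u_2).
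\]
The sequence $y_2,y_1$ is regular on $\cG$, so $a\eta_2-\partial u_1=y_2w$ for some $w\in\cG$. Apply $\partial$ again and cancel $y_2$ to obtain $a\one=\partial w$ in $\cG$. By \eqref{Eq.Doubling} the map $H^*(\cE)\to H^*(\cG)$ is injective. Hence $a\in J$, a contradiction.
\end{proof}

\section{The bound on the non-free locus}\label{Sec.Main}
\begin{Theorem}\label{Thm.Main}
Let $M$ be a non-free MCM module of rank $r\ge3$ over $R=S/(f)$, and suppose $r!$ is invertible in $R$. Then $c(M)\le2r-1$.
\end{Theorem}
\begin{proof}
Fix $r\ge3$. Call a triple $(S,f,M)$ a \emph{counterexample} if $S$ is complete, $r!$ is invertible in $S$, the module $M$ is isolated of rank $r$, and $d\ge2r$. By \S\ref{Sec.Reduction} it is enough to show that there is none. Suppose there is one.

\medskip
{\bf Step 1.} {\em The choice of the counterexample.} By \eqref{Eq.Bruns} every counterexample has $d\in\{2r,2r+1\}$. So every counterexample is stably scalar, by Proposition \ref{Prop.Borderline}. Among all of them, over all rings $S$, choose one such that
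\begin{itemize}
\item[(a)] $d$ is maximal;
\item[(b)] subject to (a), $\ell=\len(S/J)$ is minimal;
\item[(c)] subject to (a) and (b), $\mu(M)$ is minimal.
\end{itemize}
Take a factorization of size $s=\mu(M)$. Then $I_1(A)\subset\cm$, and $I_1(B)=J\subset\cm$ by Proposition \ref{Prop.Scalar}. In particular
\begin{equation}\label{Eq.f.in.mJ}
f\in I_1(A)I_1(B)\subset\cm J .
\end{equation}
Let $T=\Hom_k(\cm/\cm^2,k)$ be the tangent space, so $\dim_kT=n$. For $v\in T$ denote by $v(D)$ the matrix over $k$ obtained by applying $v$ to the entries of $D$.

\medskip
{\bf Step 2.} {\em If $h$ is a homotopy for an element of $J$, then $h\equiv v(D)$ modulo $\cm$ for some $v\in T$.}

Take the deformation $(S',f_t,M')$ of Proposition \ref{Prop.Deform}, with matrices $A_t,B_t$. The ring $S'/(J',t)$ has length $\ell$, so $\dim S'/J'\le1$. If this dimension were zero, then $M'$ would be an isolated module of rank $r$ in dimension $d+1$, contrary to (a). Hence $J'$ has a minimal prime $P$ with $\dim S'/P=1$.

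The ring $S'_P$ is regular of dimension $n$, and the non-free locus of $M'_P$ is its closed point. So the completion of $(S'_P,f_t,M'_P)$ is a counterexample with the same $d$. By (b), the length $\ell_P$ of $(S'/J')_P$ is at least $\ell$.

The element $t$ is a parameter of the one-dimensional local ring $S'/J'$. The associativity formula for its multiplicity gives
\[
\ell=\len S'/(J',t)\ \ge\ e(t;S'/J')\ \ge\ \ell_P\cdot\len S'/(P,t).
\]
Therefore $\ell_P=\ell$ and $\len S'/(P,t)=1$. So $S'/P$ is a discrete valuation ring with uniformizer $t$ and residue field $k$.

Since $\ell_P=\ell$, condition (c) gives $\mu(M'_P)\ge s$. This means that all the entries of $A_t$ lie in $P$. Part 3 of Proposition \ref{Prop.Scalar}, applied to the new counterexample, shows that the entries of $B_t$ lie in $P$ too. Thus $D_t=0$ over $S'/P$.

The local homomorphism $S\to S'/P$ induces a $k$-linear map $\cm/\cm^2\to(t)/(t^2)=k\cdot t$. Write it as $x\mapsto-v(x)t$, with $v\in T$. In $(t)/(t^2)$ the equation $D+th+t^2h_2+\cdots=0$ becomes $h\equiv v(D)$, as claimed.

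\medskip
{\bf Step 3.} {\em The ideal $J$ is a complete intersection.}

Let $N$ be the $S$-module of pairs $(g,h)$, where $h$ is a homotopy for $g$. It surjects onto $J/\cm J$. By Step 2, the image of the map $\rho\colon N\to\cE/\cm\cE$, $(g,h)\mapsto h$, has dimension at most $n$.

Suppose $\rho(g,h)=0$. By part 2 of Proposition \ref{Prop.Scalar} and by \eqref{Eq.f.in.mJ},
\[
rg\in\cm I_1(B)+(f)=\cm J .
\]
So $J/\cm J$ is a quotient of $\rho(N)$, and $J$ is generated by $n$ elements. As $J$ is $\cm$-primary, these form a regular sequence $y_1,\dots,y_n$.

\medskip
{\bf Step 4.} {\em The order of $f$ is two.}

Let $\eta_1,\eta_2$ be homotopies for $y_1,y_2$. By Step 2, $\eta_i\equiv v_i(D)$ for some $v_i\in T$. If $J=I_1(B)$ were contained in $\cm^2$, both $v_i(D)$ would be of the form $\left(\begin{smallmatrix}0&*\\0&0\end{smallmatrix}\right)$. Then $\eta_1\eta_2\equiv0$ modulo $\cm$, contrary to Lemma \ref{Lem.CI}. Hence there is $g\in J\setminus\cm^2$. Let $h$ be a homotopy for $g$, with $h\equiv v(D)$.

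Work in the polynomial ring $\operatorname{gr}_\cm S$. Let $\bar D$ and $\bar g\ne0$ be the linear parts of $D$ and $g$, and let $q$ be the class of $f$ in $\cm^2/\cm^3$. The equations $D^2=f\one$ and $Dh+hD=g\one$ give
\[
\bar D^2=q\one,\qquad \bar D\,v(D)+v(D)\,\bar D=\bar g\one .
\]
Differentiate the first of these in the direction $v$ and compare with the second. We see that the derivative of $q$ is $\bar g$. Hence $q\ne0$.

\medskip
{\bf Step 5.} {\em The contradiction.}

If $d=2r+1$, then $n=2r+2$ and $\len H^*(\cE)\ge\ell$. If $d=2r$, then $n=2r+1$, and $\len H^*(\cE)\ge2\ell$ by part 4 of Proposition \ref{Prop.Scalar}. In both cases Lemma \ref{Lem.CI} gives $4s^2\ge2^{2r+2}$, i.e.\ $s\ge2^r$. By Step 4 and \eqref{Eq.Generators}, $s\le2r$. So $2^r\le2r$, which is false for $r\ge3$.
\end{proof}

\begin{Example}\label{Ex.Sharp}
If $(A,B)$ is a factorization of $f$, then
\[
\begin{pmatrix}A&x\one\\-y\one&B\end{pmatrix},\qquad\begin{pmatrix}B&-x\one\\y\one&A\end{pmatrix}
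\]
is a factorization of $f+xy$, cf.\ \cite{Knorrer}. Starting from $(x_1,y_1)$ one gets a factorization of $x_1y_1+\dots+x_my_m$ of size $2^{m-1}$. For $m\ge2$ its cokernel is an isolated module of rank $2^{m-2}$, with $d=2m-1$.
\begin{itemize}
\item The cases $m=2,3$ show that the theorem fails for $r=1,2$. These are exactly the ranks with $2^r\le2r$.
\item The case $m=4$ shows that the theorem is sharp for $r=4$.
\item Adding a free summand in the case $m=3$ shows that it is sharp for $r=3$.
\end{itemize}
\end{Example}

\begin{Remark}\label{Rem.Limits}
The hypothesis $d\ge2r$ is what makes the module stably scalar. For $d=2r-1$ periodicity writes a class of degree $d-1$ as a product of only $r-1$ classes, and \eqref{Eq.CH} does not apply. Proposition \ref{Prop.Borderline} really fails there. The rank three module above has $I_1(B)=S$, so it is not stably scalar. For $r=5$ the theorem gives $c(M)\le9$, against the conjectured $7$.
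\end{Remark}

\section{Rank three in arbitrary characteristic}\label{Sec.Rank.Three}
The next criterion is due to Tripathi \cite{Tri2} for bundles on smooth projective hypersurfaces. We give a local proof that avoids division by two. For a locally free sheaf $F$, let $\Gamma^2F\subset F\otimes F$ be the subsheaf of symmetric tensors. The quotient is $\Lambda^2F$.

\begin{Proposition}\label{Prop.Wedge}
Let $S$ be complete, $M$ isolated and $d\ge6$. Then $H^i(U,\Lambda^2E)\ne0$ for some $1\le i\le4$.
\end{Proposition}
\begin{proof}
Let $V=\Spec S\setminus\{\cm\}$, and view $A$ as a map $F_1\to F_0$ of free sheaves on $V$. Consider the complex, in degrees $-2,-1,0$,
\[
C\colon\quad\Gamma^2F_1\xrightarrow{\ 1\otimes A\ }F_1\otimes F_0\xrightarrow{\ x\otimes y\,\mapsto\,Ax\wedge y\ }\Lambda^2F_0 .
\]
The first map is injective, and the cokernel of the second is $\Lambda^2E$. We claim that the middle cohomology sheaf is $\Gamma^2E$.

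The embedding $A\otimes1$ identifies this sheaf with
\[
\mathcal H=\big(\Gamma^2F_0\cap(AF_1\otimes F_0)\big)\big/(A\otimes A)\Gamma^2F_1 .
\]
Multiplication by $f$ defines a map $\Gamma^2F_0\to\mathcal H$. Outside $U$ the matrix $A$ is invertible and $\mathcal H=0$. Near a point of $U$ we can write $F_0=G\oplus G'$ with $AF_1=fG\oplus G'$. With respect to $\Gamma^2F_0=\Gamma^2G\oplus(G\otimes G')\oplus\Gamma^2G'$, the numerator and the denominator of $\mathcal H$ are
\[
f\Gamma^2G\oplus f(G\otimes G')\oplus\Gamma^2G'\qquad\text{and}\qquad f^2\Gamma^2G\oplus f(G\otimes G')\oplus\Gamma^2G' .
\]
So $\Gamma^2F_0\to\mathcal H$ is onto and has the same kernel as $\Gamma^2F_0\to\Gamma^2E$. This proves the claim.

We obtain exact sequences
\[
H^{i-1}(U,\Lambda^2E)\to H^{i+1}(U,\Gamma^2E)\to\mathbb H^i(V,C).
\]
As $H^j(V,\cO)=0$ for $1\le j\le d-1$, the last term vanishes for $1\le i\le d-3$. In particular it vanishes for $i=2,3$.

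Suppose $H^i(U,\Lambda^2E)=0$ for $1\le i\le4$. Then $\Gamma^2E$ has no cohomology in degrees $3$ and $4$, and so neither has $E\otimes E$. The dual $M^*=\Hom_R(M,R)$ is again a non-free MCM module. By Lemma \ref{Lem.Restriction},
\[
\Ext^3_R(M^*,M)=\Ext^4_R(M^*,M)=0 .
\]
Let $W$ and $W'$ be the non-zero summands with entries in $\cm$ of the factorizations of $M^*$ and $M$. By Property \ref{Prop.Standard} the periodic complex $\Hom_S(W,W')$ is exact. An unbounded exact complex of finite free modules over a regular local ring is split, so it stays exact modulo $\cm$. But it is non-zero, and its differential vanishes modulo $\cm$. This is a contradiction.
\end{proof}

\begin{Corollary}\label{Cor.Rank.Three}
A non-free MCM module of rank three has $c(M)\le5$, whatever the characteristic.
\end{Corollary}
\begin{proof}
Otherwise we may assume that $S$ is complete, $M$ is isolated and $d\ge6$. Every line bundle on the punctured spectrum of a complete intersection of dimension at least four is trivial \cite[XI, 3.13]{SGA2}. Hence $\Lambda^2E\cong E^\vee\otimes\det E\cong E^\vee$. This is the sheaf of the MCM module $M^*$, so its cohomology vanishes in degrees $1,\dots,d-2$. This contradicts Proposition \ref{Prop.Wedge}.
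\end{proof}

\section{Some applications}\label{Sec.Applications}
Recall that $\sigma$ is the codimension of the singular locus in $\Spec R$, and that $\sigma\le c(M)$ for every non-free MCM module.

\begin{Corollary}\label{Cor.BGS}
The inequality \eqref{Eq.BGS} holds for all non-free MCM modules of rank at most three. If $6$ is invertible, it holds also for those of rank four. In particular the conjecture is true, in every characteristic, for all hypersurfaces with $\sigma\le7$.
\end{Corollary}
\begin{proof}
For $r=1,2,3,4$ we have $\sigma\le3,5,5,7$, by \eqref{Eq.Bruns}, Corollary \ref{Cor.Rank.Three} and Theorem \ref{Thm.Main}. If $\sigma\le7$ then $2^e\le4$, so a module violating \eqref{Eq.BGS} would have rank at most three.
\end{proof}

In the remaining statements $r\ge3$, and either $r=3$ or $r!$ is invertible. First we return to the problem of \S\ref{Sec.Setup}.

\begin{Corollary}
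Suppose $\sigma\ge2r$. Let $A$ be a determinantal representation of $f^r$ that vanishes at the origin and has generic corank $r$ along $\{f=0\}$. Then $A\sim f\one_r$.
\end{Corollary}
\begin{proof}
The ring $R$ is normal, so $f$ is irreducible. By \S\ref{Sec.Setup} the module $\coker A$ is MCM of rank $r$, hence free. Both $A$ and $f\one_r$ are minimal presentations of $R^r$ over $S$.
\end{proof}

\begin{Corollary}
Suppose $\sigma\ge2r$. Let $I\subset R$ be an ideal of height two with $R/I$ Cohen--Macaulay. If $I$ has at most $r+1$ generators, or $R/I$ has type at most $r-1$, then $I$ is the ideal of maximal minors of an $m\times(m+1)$ matrix over $R$, for some $m$.
\end{Corollary}
\begin{proof}
In the first case the kernel of a surjection $R^{r+1}\to I$ is MCM of rank $r$. In the second case $\Ext^1_R(I,R)$, the canonical module of $R/I$, has $r-1$ generators. They define an extension $0\to R^{r-1}\to M\to I\to0$ with $\Ext^i_R(M,R)=0$ for all $i>0$, so $M$ is MCM of rank $r$. Either way the MCM module is free, and $I$ has projective dimension one. Apply the Hilbert--Burch theorem.
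\end{proof}

A vector bundle $E$ on a projective hypersurface $X$ is arithmetically Cohen--Macaulay if $H^i(X,E(j))=0$ for all $j$ and all $0<i<\dim X$.

\begin{Corollary}\label{Cor.ACM}
Let $X$ be a projective hypersurface over a field, not necessarily smooth, with $\dim X\ge2r-1$. Every arithmetically Cohen--Macaulay bundle of rank $r$ on $X$ is a direct sum of line bundles $\cO_X(j)$.
\end{Corollary}
\begin{proof}
The module $\bigoplus_jH^0(X,E(j))$ is MCM of rank $r$ over the homogeneous coordinate ring, and is locally free away from the vertex. The vertex has codimension $\dim X+1\ge2r$. So the module is free at the vertex. Being graded, it is free.
\end{proof}

Thus, in characteristic other than $2$ and $3$, such bundles of rank four split from dimension seven on. This is the rank four case of \cite[Conjecture B]{BGS}. The spinor bundles on the six-dimensional quadric (Example \ref{Ex.Sharp}, with $m=4$) show that seven cannot be replaced by six.

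\begin{thebibliography}{SGA2}
\bibitem[Au]{Auslander} M.~Auslander, \emph{Functors and morphisms determined by objects}, in: Representation theory of algebras (Philadelphia, 1976), Dekker, 1978, 1--244.
\bibitem[BW]{BW} M.~K.~Brown, M.~E.~Walker, \emph{Ranks of matrix factorizations and sheaf cohomology}, arXiv:2412.01060.
\bibitem[Br]{Bruns} W.~Bruns, \emph{The Eisenbud--Evans generalized principal ideal theorem and determinantal ideals}, Proc. Amer. Math. Soc. 83 (1981).
\bibitem[Bu]{Buchweitz} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
\bibitem[BGS]{BGS} R.-O.~Buchweitz, G.-M.~Greuel, F.-O.~Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. 88 (1987), 165--182.
\bibitem[Ei]{Eisenbud} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.
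\bibitem[Er]{Erman} D.~Erman, \emph{Matrix factorizations of generic polynomials}, arXiv:2112.08864.
\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.
\bibitem[KV]{KV} D.~Kerner, V.~Vinnikov, \emph{Decomposability of local determinantal representations of hypersurfaces}, arXiv preprint, September 2010.
\bibitem[Kl]{Kleppe} H.~Kleppe, \emph{Deformation of schemes defined by vanishing of Pfaffians}, J. Algebra 53 (1978), 84--92.
\bibitem[Kn]{Knorrer} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987), 153--164.
\bibitem[LRT]{LRT} A.~F.~Lopez, D.~Raychaudhury, Y.~Takahashi, \emph{A linear lower bound on the Ulrich complexity of hypersurfaces}, arXiv:2607.03944.
\bibitem[MRR]{MRR} N.~Mohan Kumar, A.~P.~Rao, G.~V.~Ravindra, \emph{Arithmetically Cohen--Macaulay bundles on hypersurfaces}, arXiv:math/0507161.
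\bibitem[Pr]{Procesi} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.
\bibitem[Ro]{Rosset} S.~Rosset, \emph{A new proof of the Amitsur--Levitski identity}, Israel J. Math. 23 (1976), 187--188.
\bibitem[T1]{Tri1} A.~Tripathi, \emph{Splitting of low rank ACM bundles on hypersurfaces of high dimension}, arXiv:1304.2135.
\bibitem[T2]{Tri2} A.~Tripathi, \emph{Rank 3 arithmetically Cohen--Macaulay bundles over hypersurfaces}, J. Algebra 478 (2017), 1--11.
\end{thebibliography}
\end{document}
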